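\documentclass[12pt,a4paper,leqno]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Sing}{\mathfrak{S}}
\newcommand{\bx}{\mathbf{x}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Limit points of normalized prime gaps in short intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Merikoski proved that among any four real numbers, some two differ by a limit point of the sequence $(p_{n+1}-p_n)/\log p_n$. We show that the gaps in question occur in every interval $(x,x+x^\theta]$ with $\theta>6/7$ and $x$ large, and that they form a positive proportion of the gaps there. They also occur in almost all such intervals when $\theta>1/6$. With seven numbers in place of four we can treat every interval with $\theta>7/12$. Instead of applying a Bombieri--Vinogradov theorem and Chen's sieve to prime pairs, we bound the variance of a sieve majorant by means of the Kuznetsov formula. We also show that the limit points of pairs of adjacent normalized gaps fill a square $[0,c]^2$ and come within a bounded distance of every point of $[0,\infty)^2$.
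\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

Let $p_n$ be the $n$th prime and put
\[
g_n:=\frac{p_{n+1}-p_n}{\log p_n}.
\]
By the Prime Number Theorem $g_n$ has mean value $1$. Cram\'er's model predicts that $g_n$ is exponentially distributed, and Gallagher \cite{Gal} derived this from a uniform Hardy--Littlewood conjecture. The same distribution is expected when $p_n$ is confined to a short interval $(x,x+x^\theta]$.

A much weaker prediction is the conjecture of Erd\H{o}s \cite{Erd} that the set $\LL$ of limit points of $(g_n)$ is all of $[0,\infty]$. We have $\infty\in\LL$ by Westzynthius \cite{Wes} and $0\in\LL$ by Goldston, Pintz and Y\i ld\i r\i m \cite{GPY}, and Pintz \cite{Pin1} proved that $[0,c]\subseteq\LL$ for an ineffective $c>0$.

Using the Maynard--Tao sieve \cite{May1}, Banks, Freiberg and Maynard \cite{BFM} showed that among any nine real numbers some two differ by an element of $\LL$. Pintz \cite{Pin2} lowered nine to five, and Merikoski \cite{Mer} to four. Merikoski deduced that $\LL\cap[0,T]$ has measure at least $T/3$, and that $\LL$ has bounded gaps. Recently Lau \cite{Lau} proved the conjecture of Erd\H{o}s under the Elliott--Halberstam conjecture, adapting the weights with which OpenAI \cite{OAI} obtained a positive proportion of large gaps. Lau also records an unconditional lower bound $(25/74-o(1))T$ for the measure, from a formalization maintained by Lin.

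These results find their gaps somewhere in a long interval such as $[x,2x]$. In short intervals one has bounded gaps (see Maynard \cite{May2}), but we know of no analogue of the theorems above. Our main result localizes Merikoski's theorem without increasing the number of points. Put
\[
\theta_4:=\frac67,\qquad \theta_5:=\frac{26}{35},\qquad \theta_6:=\frac23,\qquad \theta_7:=\frac7{12}.
\]

\begin{theorem}\label{main}
Let $k\in\{4,5,6,7\}$ and $\theta_k<\theta\le1$. Let $\beta_1\le\dots\le\beta_k$ be real numbers and let $\delta>0$. There is $c>0$ such that, for all sufficiently large $x$, at least $cx^\theta/\log x$ primes $p_n\in(x,x+x^\theta]$ satisfy
\begin{equation}\label{target}
|g_n-(\beta_j-\beta_i)|<\delta\quad\text{for some }1\le i<j\le k.
\end{equation}
\end{theorem}

If exceptional intervals are allowed, four points suffice in a much wider range.

\begin{theorem}\label{almost}
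Let $k=4$ and $\theta>1/6$, and fix $\beta_1\le\dots\le\beta_4$ and $\delta>0$. For all $x\in[N,2N]$ outside a set of measure $o(N)$, some prime $p_n\in(x,x+x^\theta]$ satisfies \eqref{target}.
\end{theorem}

Let $\bx=(x_m)$ be any sequence tending to infinity, however sparse. Let $\LL(\bx,\theta)$ be the set of finite limit points of $g_n$ as $p_n$ runs through $\bigcup_m(x_m,x_m+x_m^\theta]$.

\begin{cor}\label{cor}
Let $k$ and $\theta$ be as in Theorem \ref{main}. For any real numbers $\beta_1\le\dots\le\beta_k$, some difference $\beta_j-\beta_i$ with $i<j$ lies in $\LL(\bx,\theta)$. Moreover, $\LL(\bx,\theta)\cap[0,T]$ has measure at least $T/(k-1)$ for every $T>0$, and $\LL(\bx,\theta)$ has bounded gaps in $[0,\infty)$.
\end{cor}

Since $\LL(\bx,\theta)\subseteq\LL$, the case $k=4$ contains the main theorem of \cite{Mer} and both of its corollaries.

Next, let $\LL_2(\bx,\theta)\subseteq[0,\infty)^2$ be the set of limit points of $(g_{n-1},g_n)$ along the same primes. Chains of gaps were studied in \cite{BFM}, where the chain is selected from a given finite configuration. Our last theorem extends Pintz's interval $[0,c]$ and Merikoski's bounded gaps in $\LL$ to two dimensions.

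\begin{theorem}\label{pairs}
Let $7/12<\theta\le 1$. For every $\bx$ there are $c,C>0$ such that $[0,c]^2\subseteq\LL_2(\bx,\theta)$, and such that $\LL_2(\bx,\theta)$ meets $[s,s+C]\times[t,t+C]$ for all $s,t\ge0$.
\end{theorem}

The three theorems are proved in Section \ref{proofs}.

\subsection{Proof of Corollary \ref{cor}}
Apply Theorem \ref{main} at $x=x_m$, letting $\delta$ tend to zero slowly with $m$. One pair $(i,j)$ occurs infinitely often, which gives the first claim. By \cite[Propositions 4 and 5]{Mer}, every measurable subset of $[0,\infty)$ with this $k$-point property meets $[0,T]$ in measure at least $T/(k-1)$ and has bounded gaps. \qed

\subsection{Outline of the proof of Theorem \ref{main}}
We weight the integers $n\in(x,x+x^\theta]$ so that, on average, there are many primes in a narrow block near each $n+\beta_i\log x$, and almost none between the blocks. If each block contains a prime with weighted probability greater than $1/k$, then two blocks are often occupied together, and we obtain a gap of the required size. The weights are a variant of those of OpenAI \cite{OAI} and Lau \cite{Lau}.

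In \cite{BFM,Pin2,Mer,Lau} the occupation of a block is controlled through an upper bound for prime pairs. A bound of $A$ times the expected number gives probability $1/A$, so four points require $A<4$. In $(x,x+x^\theta]$ the known Bombieri--Vinogradov theorems have level at most $x^{\theta-1/2}$. At $\theta=6/7$ Selberg's sieve then gives only $A=28/5$, and the small saving from Chen's sieve cannot bring this below $4$.

We avoid prime pairs. We majorize the primes by a linear sieve of level about $x^\sigma$, and show that the sum of the majorant over a block is nearly constant. A block then rarely holds more than $2/\sigma$ times its mean number of primes, so it is occupied with probability at least about $\sigma/2$. The variance involves only divisor sums, and we evaluate it with
\begin{equation}\label{sigma}
\sigma=\sigma(\theta):=\max\Big\{\frac\theta2,\ \frac{7\theta-2}8\Big\}\qquad(\theta\le 9/10).
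\end{equation}
Note that $k\sigma(\theta)>2$ when $\theta>\theta_k$. The primes themselves enter only through a first moment, for which any positive level of distribution is enough.

The variance of sieve weights over intervals of logarithmic length was studied by Friedlander \cite{Fr}, and with Kloosterman sums by Matom\"aki \cite{Mat}. Our use of Cauchy--Schwarz in Section \ref{equi} follows Deshouillers and Iwaniec \cite{DI2}. The extra difficulty here is a rapidly oscillating phase caused by the short interval. After Poisson summation this phase depends on the summation variables only through the argument of the Kuznetsov test function, so it can be absorbed into that function.

\begin{remark}
The statement one would most like is Theorem \ref{main} with $k=2$, which contains the conjecture of Erd\H{o}s. We do not prove this. Nor do we improve the number four, or the known measure bounds, for $\LL$ itself. The gain over \cite{Mer} lies in the location and frequency of the gaps, and in Theorem \ref{pairs}.
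\end{remark}

\subsection{Notations}
We write $L:=\log N$, where $N$ is large, and $o(1)$ refers to $N\to\infty$ with all other parameters fixed. In Sections \ref{equi}--\ref{weights} we fix
\[
7/12<\theta\le9/10,\qquad 1/6<\alpha\le\theta,\qquad y:=N^\theta,\qquad Y:=N^\alpha.
\]
We also fix a smooth $\Phi:\R\to[0,1]$, supported on $[-1/2,3/2]$ and equal to $1$ on $[0,1]$, and put $\Phi_0:=\int\Phi$. For $x\in[N,3N]$ set
\[
\E F:=\frac1Y\sum_{x<n\le x+Y}F(n),\qquad
\E^*F:=\frac1{y\Phi_0}\sum_n\Phi\Big(\frac{n-x}y\Big)F(n).
\]
If $\alpha=\theta$ and $F\ge0$, then $\E F\le2\E^*F$.

As usual $e(t)=e^{2\pi it}$, a bar denotes a multiplicative inverse, $S(m,n;c)$ is the Kloosterman sum, and $\omega(d)$ is the number of prime divisors of $d$. We write $1_\PP$ for the indicator of the primes, $\|a\|$ for the $\ell^2$ norm, and $m\sim M$ for $M\le m<2M$. A quantity is \emph{negligible} if it is $O_B(N^{-B})$ for every $B$.

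\section{Equidistribution in short intervals}\label{equi}

We need the following information about primes. The first part is a consequence of Timofeev's theorem \cite{Tim}, and the second of the work of Koukoulopoulos \cite{Kou}.

\begin{lemma}\label{bv}
There is $\kappa_0=\kappa_0(\alpha)>0$ with the following property. Given a fixed $B>0$, call $x\in[N,2N]$ \emph{regular} if
\[
\sum_{q\le N^{\kappa_0}}\max_{(b,q)=1}\bigg|\sum_{\substack{x<p\le x+Y\\ p\equiv b\,(q)}}\log p-\frac Y{\varphi(q)}\bigg|\le\frac Y{L^B}.
\]
If $\alpha>7/12$ and $N$ is large, then every $x$ is regular. If $\alpha>1/6$, then the $x$ that are not regular have measure $o(N)$.
\end{lemma}

Let $\epsilon,\tau>0$ be small and put $D:=N^{\sigma-\epsilon}$, with $\sigma$ as in \eqref{sigma}. Let $\lambda_d$ be the upper bound linear sieve weights of level $D$ for the primes in $[N^\tau,D^{1/3})$. Thus $\lambda_d=(-1)^j$ if $d=q_1\cdots q_j$ with primes $q_1>\dots>q_j$ in that range and
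\begin{equation}\label{rosser}
q_1\cdots q_{i-1}q_i^3<D\quad\text{for all odd }i\le j,
\end{equation}
and $\lambda_d=0$ otherwise. Put $R(n):=\sum_{d\mid n}\lambda_d$, so that $R(n)\ge0$. The aim of this section is the following estimate.

\begin{prop}\label{corr}
There is $\kappa=\kappa(\theta,\epsilon)>0$ such that the following holds for every fixed $\tau$. Let $N\le x\le4N$ and $0<|h|\le L^2$, and let $r\le N^\kappa$ have all its prime factors below $N^\tau$. Then for every integer $b$,
\[
\sum_{n\equiv b\,(r)}\Phi\Big(\frac{n-x}y\Big)R(n)R(n+h)
=\frac{y\Phi_0}r\sum_{(d,c)=1}\frac{\lambda_d\lambda_c}{dc}+O(yN^{-\kappa}).
\]
\end{prop}

We first state the spectral input. For smooth $\psi$ with compact support in $(0,\infty)$, define
\begin{gather*}
\dot\psi(l):=\int_0^\infty J_l(v)\psi(v)\frac{dv}v,\qquad
\check\psi(t):=\frac4\pi\cosh(\pi t)\int_0^\infty K_{2it}(v)\psi(v)\frac{dv}v,\\
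\hat\psi(t):=\frac\pi{2i\sinh\pi t}\int_0^\infty\big(J_{2it}(v)-J_{-2it}(v)\big)\psi(v)\frac{dv}v.
\end{gather*}
Let $\Psi_0$ be the maximum of $|\hat\psi|+|\check\psi|$ on the rectangle $|\Re t|\le1$, $|\Im t|\le7/64$. Let $\Psi(T)$ be the maximum of $|\hat\psi(t)|+|\check\psi(t)|+|\dot\psi(l)|$ over real $t$ and integers $l$ with $|t|,l\in[T,2T]$.

\begin{lemma}\label{kuz}
Let $s\ge1$ be an integer and let $1\le M_1,M_2\le N^{O(1)}$. For any complex $a_m,b_n$,
\begin{multline*}
\sum_{m\le M_1}\sum_{n\le M_2}a_mb_n\sum_{(c,s)=1}\frac{S(m\bar s,\pm n;c)}{c\sqrt s}\,\psi\Big(\frac{4\pi\sqrt{mn}}{c\sqrt s}\Big)\\
\ll N^{o(1)}\|a\|\,\|b\|\Big(\Psi_0W(1)+\sum_{T=1,2,4,\dots}\Psi(T)W(T)\Big),
\end{multline*}
where $W(T):=(T^2+M_1/s)^{1/2}(T^2+M_2/s)^{1/2}$.
\end{lemma}

This is the Kuznetsov formula for $\Gamma_0(s)$ at the cusps $\infty$ and $0$ \cite[Theorem 1]{DI}, followed by Cauchy--Schwarz and the spectral large sieve \cite[Theorem 2]{DI}. The exceptional spectral parameters lie in the rectangle by the bound of Kim and Sarnak \cite{KS}.

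Fix a smooth $g\ge0$ with compact support in $(0,\infty)$. For $X\asymp N$ and $0<|h|\le L^2$ put
\[
\mathcal T(\ell,s):=\sum_{\substack{q,c\\(c,sq)=1}}g\Big(\frac qQ\Big)g\Big(\frac cC\Big)\,e\Big(\frac{h\ell\,\overline{sq}}c+\frac{\ell X}{sqc}\Big).
\]

\begin{lemma}\label{osc}
Let $1\le Q,C,U,s\le N^{O(1)}$, with $s$ an integer and $U\ll s$. Suppose that $Z:=1+UN/(sQC)\le N^{2/5}$. Then for every small fixed $\kappa>0$,
\[
\sum_{|\ell|\sim U}a_\ell\mathcal T(\ell,s)\ll N^{O(\kappa)}\|a\|\bigg(QU^{1/2}+(sQC+C^2)^{1/2}\Big(Z+\Big(\frac{sQC}U\Big)^{7/64}\Big)\bigg),
\]
where the constant in $O(\kappa)$ is absolute.
\end{lemma}

\begin{proof}
Poisson summation in $q$ gives
\[
\mathcal T(\ell,s)=\sum_{(c,s)=1}\frac{g(c/C)}c\sum_jS(h\ell\bar s,j;c)\int g\Big(\frac\xi Q\Big)e\Big(\frac{\ell X}{s\xi c}-\frac{j\xi}c\Big)d\xi.
\]
For $j=0$ the Kloosterman sum is at most $(h\ell,c)$ in absolute value, and we obtain the term $QU^{1/2}$. Integration by parts shows that $|j|>N^\kappa ZC/Q$ contributes negligibly. So fix the signs of $\ell$ and $j$, and restrict to $|j|\sim J$ with $1\le J\le N^\kappa ZC/Q$.

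Write $\ell'=|\ell|/U$ and $j'=|j|/J$, and substitute
\[
\xi=Qu\sqrt{\ell'/j'},\qquad v=\frac Cc\sqrt{\ell'j'},\qquad v_0=\frac{4\pi\sqrt{|h|UJ}}{C\sqrt s}.
\]
Then $4\pi\sqrt{|h\ell j|}/(c\sqrt s)=v_0v$, and the phase in the integral becomes
\[
A_1v/u+A_2vu,\qquad A_1=\pm\frac{UX}{sQC},\quad A_2=\pm\frac{JQ}C.
\]
The amplitude, including $g(c/C)$, is $Q$ times a fixed smooth function of $(\ell',j',u,v)$, and it confines $u$ and $v$ to a compact subset of $(0,\infty)$. We insert smooth cutoffs in $\ell'$ and $j'$ and separate these two variables by Fourier inversion, at a bounded cost. It remains to estimate $Q\sqrt s$ times the sum in Lemma \ref{kuz}, with $M_1=2|h|U$, $M_2=2J$, $|b_n|\le1$ and
\[
\psi(v_0v)=\int G(u,v)\,e(A_1v/u+A_2vu)\,du.
\]
Here $G$ has bounded derivatives and is supported in a fixed compact subset of $(0,\infty)^2$. Note that $v_0^2\ll|h|N^{\kappa-1}Z^2=o(1)$.

Consider the Mellin transform $\tilde\psi(\zeta)=\int\psi(v)v^{\zeta-1}dv$ at $\zeta=\varsigma+it$, where $\varsigma\ge-1$. In the variables $u_1=v/u$ and $u_2=vu$ its phase splits as
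\[
\sum_{i=1,2}\Big(2\pi A_iu_i+\frac t2\log u_i\Big).
\]
The integral of the $i$th exponential over any subinterval of a fixed compact subset of $(0,\infty)$ is $O((1+|A_i|)^{-1/2})$. This follows from the first derivative test if $|t|$ is less than a small multiple of $|A_i|$, and from the second derivative test otherwise. Integrating by parts once in each variable to remove the amplitude, we get
\begin{equation}\label{mellin}
\tilde\psi(\varsigma+it)\ll (C_0v_0)^{\varsigma}\,\Omega,\qquad \Omega:=Z^{-1/2}(1+JQ/C)^{-1/2},
\end{equation}
for a constant $C_0$. If $|t|\ge N^\kappa Z$, repeated integration by parts in $u_1$ allows us to replace $\Omega$ by $O_B(|t|^{-B})$.

Now insert the power series
\[
J_\mu(v)=\sum_{m\ge0}\frac{(-1)^m(v/2)^{\mu+2m}}{m!\,\Gamma(\mu+m+1)}
\]
into $\dot\psi$ and $\hat\psi$. For $\check\psi$ use $\frac4\pi\cosh(\pi t)K_{2it}=(I_{-2it}-I_{2it})/(i\sinh\pi t)$, where $I_\mu$ has the same series without the signs. For real $|t|\ge1$ we have
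\[
|\sinh(\pi t)\,\Gamma(m+1\pm2it)|\gg m!\,|t|^{1/2}.
\]
Since $v_0=o(1)$, \eqref{mellin} gives $\Psi(T)\ll T^{-1/2}\Omega$, and the range $T\ge N^\kappa Z$ is negligible. On the boundary of the rectangle defining $\Psi_0$ we have $|\sinh\pi t|\gg1$. The same series and the maximum modulus principle therefore give $\Psi_0\ll v_0^{-7/32}\Omega$.

Put $\Xi:=(1+C/(Qs))^{1/2}$. From $U\ll s$ and $J\le N^\kappa ZC/Q$ we obtain
\[
W(1)\ll N^{O(\kappa)}Z^{1/2}\Xi,\qquad T^{-1/2}W(T)\ll N^{O(\kappa)}Z^{3/2}\Xi\quad(1\le T\le N^\kappa Z).
\]
Also $\|b\|\ll J^{1/2}$, and
\[
J^{1/2}\Omega\le\Big(\frac C{QZ}\Big)^{1/2},\qquad
v_0^{-7/32}J^{1/2}\Omega\ll\Big(\frac{sQC}U\Big)^{7/64}\Big(\frac C{QZ}\Big)^{1/2}.
\]
As $Q\sqrt s\,(C/Q)^{1/2}\Xi=(sQC+C^2)^{1/2}$, Lemma \ref{kuz} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{corr}]
Expand $R(n)R(n+h)$ as a sum over $d\mid n$ and $c\mid n+h$. All prime factors of $dc$ are at least $N^\tau$, so $r,d,c$ are pairwise coprime. By Poisson summation the sum over $n$ equals
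\[
\frac1{rdc}\sum_k\int\Phi\Big(\frac{X-x}y\Big)\,e\Big(-\frac{kb\,\overline{dc}}r+\frac{kh\,\overline{rd}}c+\frac{kX}{rdc}\Big)dX.
\]
The term $k=0$ is the main term. If $D^2\le yN^{-\epsilon}$ and $\kappa<\epsilon/2$, the other terms are negligible. We may therefore assume that $D^2>yN^{-\epsilon}$. This forces $\theta>2/3$ and $\sigma=(7\theta-2)/8$. Put
\[
M_0:=D^2N^\epsilon/y\ge1,\qquad Q_0:=D/M_0\ge1.
\]

We factor $d$ as in Iwaniec \cite{Iw}. It has at most $1/\tau$ prime factors $q_1>q_2>\cdots$. Fix their number and place each in a dyadic range. By \eqref{rosser}, $q_1\cdots q_{i-1}q_i^2<M_0Q_0$ for every $i$. So the primes can be assigned one at a time to two products $m\le M_0$ and $q\le Q_0$. In each dyadic box that meets the support of $\lambda$, we make this assignment for one $d$ and use it throughout the box.

The ordering of the primes and \eqref{rosser} amount to $O(1)$ conditions $u<v$ between positive integers of size $N^{O(1)}$. Each can be written as $1_{u<v}=\int f(t)(v/u)^{it}dt$ with $\int|f|\ll L$, by Fourier inversion of a trapezoidal function of $\log(v/u)$. At a cost of $L^{O(1)}$ we may thus replace $\lambda_d$ by a convolution of two bounded sequences, supported on
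\[
m\asymp M\ll M_0,\qquad q\asymp Q\ll Q_0.
\]
We also restrict to $c\sim C\le D$.

The frequencies $|k|>K:=N^{2\kappa}QMC/y$ are negligible, so we assume that $K\ge1$. Observe that
\begin{equation}\label{KM}
K/M\ll N^{2\kappa}Q_0D/y=N^{2\kappa-\epsilon}.
\end{equation}
After fixing $X$ and the class of $qc$ modulo $r$, it is enough to prove that $\mathcal B\ll QMCN^{-2\kappa}$, where
\[
\mathcal B:=\sum_{\substack{q\asymp Q,\ c\sim C\\(c,rq)=1}}\bigg|\sum_{\substack{m\asymp M\\(m,c)=1}}\sum_{0<|k|\le K}\gamma_{m,k}\,e\Big(\frac{kh\,\overline{rqm}}c+\frac{kX}{rqmc}\Big)\bigg|
\]
and $|\gamma_{m,k}|\le1$. By Cauchy--Schwarz, with a suitable $g$,
\[
\mathcal B^2\ll QC\sum_{m_1,m_2}\bigg|\sum_\ell a_\ell\,\mathcal T(\ell,rm_1m_2)\bigg|,\qquad
a_\ell:=\sum_{k_1m_2-k_2m_1=\ell}\gamma_{m_1,k_1}\overline{\gamma_{m_2,k_2}}.
\]
The terms $\ell=0$ contribute $O(N^{o(1)}(QC)^2KM)$.

For the other terms put $f=(m_1,m_2)$. Then $a_\ell=0$ unless $f\mid\ell$, and $a_\ell\ll1+Kf/M\ll f$ by \eqref{KM}. Given $m_2$, $k_1$ and $f\mid m_2$, there are $O(U/f)$ multiples $\ell$ of $f$ with $|\ell|\sim U$. Each leaves $N^{o(1)}$ choices for $k_2$ and $m_1$. Hence
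\[
\sum_{m_1,m_2}\sum_{|\ell|\sim U}|a_\ell|^2\ll N^{o(1)}KMU,
\]
and so the corresponding norms satisfy $\sum_{m_1,m_2}\|a\|\ll N^{o(1)}M(KMU)^{1/2}$.

We apply Lemma \ref{osc} with $s=rm_1m_2$. Its hypotheses hold because $U\ll KM\ll s$ and $Z\ll N^{1+2\kappa}/y$. The resulting bound increases with $U$, and at $U\asymp KM$ we have $sQC/U\ll y$. Therefore
\[
\Big(\frac{\mathcal B}{QMC}\Big)^2\ll N^{O(\kappa)}\bigg(\frac KM+\frac{K^{3/2}M^{1/2}}C+\frac K{QC}(M^2QC+C^2)^{1/2}\Big(\frac Ny+y^{7/64}\Big)\bigg).
\]
Since $\theta\le9/10$, we have $y^{7/64}\le N/y$. Using $QM,C\ll D$ and $M\ll M_0$, the right-hand side is
\[
\ll N^{O(\kappa)}\Big(N^{-\epsilon}+N^{\epsilon/2}\frac{D^3}{y^2}+N^{1+3\epsilon/2}\frac{D^4}{y^{7/2}}\Big)\ll N^{O(\kappa)-\epsilon},
\]
because $3\sigma<2\theta$ and $4\sigma+1=7\theta/2$. It remains to take $\kappa$ to be a small multiple of $\epsilon$.
\end{proof}

\section{A sieve upper bound for primes and its correlations}\label{sieve}

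From now on we assume that $8\sqrt\tau\le\min\{\kappa,\kappa_0,1/100\}$. Let $\eta>0$ be much smaller than $\tau$, and put
\[
z:=N^\eta,\qquad V:=\prod_{p<z}(1-1/p)\asymp\frac1{\eta L}.
\]
Let $\rho$ be the indicator of the integers with no prime factor below $z$. For a finite sum $f(n)=\sum_{d\mid n}f_d$, write $\langle f\rangle:=\sum_df_d/d$ for its mean value.

We call $f$ a \emph{divisor sum of level} $N^t$ if $f_d$ is supported on square-free $d\le N^t$ with all prime factors in $[z,N^\tau)$, and $|f_d|\le\eta^{-C}C^{\omega(d)}$ for some $C$ independent of $\eta$ and $N$. A product of divisor sums is a divisor sum, and the levels multiply. By Mertens' theorem, $\sum_d|f_d|/d\ll\eta^{-O(1)}$.

Our majorant is
\[
\nu(n):=\begin{cases}R(n)&\text{if $n$ has no prime factor below $N^\tau$,}\\0&\text{otherwise.}\end{cases}
\]
For $N/2\le n\le5N$ we have $1_\PP(n)\le\nu(n)\le4^{1/\tau}$. The upper bound function of the linear sieve takes the value $2e^\gamma/3$ at $3$ (see \cite[Chapter 12]{FI}). Hence, by Mertens' theorem,
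\begin{equation}\label{A}
A:=L\langle R\rangle\prod_{p<N^\tau}\Big(1-\frac1p\Big)\le\frac2{\sigma-\epsilon}+o(1).
\end{equation}
Let $\chi^\pm$ be the upper and lower sieves of level $N^{\sqrt\tau}$ for the primes in $[z,N^\tau)$ supplied by the fundamental lemma \cite[Lemma 6.3]{IK}. They are divisor sums. Since $R\ge0$,
\begin{equation}\label{sandwich}
\rho\chi^-R\le\nu\le\rho\chi^+R,\qquad
A^\pm:=LV\langle\chi^\pm\rangle\langle R\rangle=A\big(1+O(e^{-1/\sqrt\tau})\big).
\end{equation}

For a set $\mathcal H$ of integers occupying $v_p$ classes modulo $p$, let
\[
\Sing(\mathcal H):=\prod_p(1-v_p/p)(1-1/p)^{-|\mathcal H|}.
\]

\begin{lemma}\label{moments}
Fix $k\ge0$. Let $h_0,\dots,h_k\in[1,L^2]$ be distinct integers and put $\mathcal H=\{h_1,\dots,h_k\}$. Let $f_1,\dots,f_k$ be divisor sums whose levels have product at most $N^{3\sqrt\tau}$, and let $F(n):=\prod_{i=1}^k(\rho f_i)(n+h_i)$. Let $\Pi$ denote any quantity of the form
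\[
\prod_{i=1}^k\langle f_i\rangle+O\big(\eta^{-O(1)}e^{-\tau/\eta}\big),
\]
with constants independent of $\eta$. Then, uniformly in the shifts and in $x$,
\begin{align}
\E F&=V^k\big(\Sing(\mathcal H)\Pi+o(1)\big),\label{m1}\\
\E^*\Big[F(n)\prod_{i=1}^jR(n+h_i)\Big]&=V^k\big(\Sing(\mathcal H)\langle R\rangle^j\Pi+o(1)\big)\quad(0\le j\le\min\{2,k\}).\label{m2}
\end{align}
If $x$ is regular, with $B$ large in terms of $k$, then also
\begin{equation}\label{m3}
\E\big[F(n)1_\PP(n+h_0)\log(n+h_0)\big]=V^k\big(\Sing(\mathcal H\cup\{h_0\})\Pi+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
If the relevant singular series vanishes, so does the left-hand side. Otherwise expand each $f_i$ as a sum over $d_i\mid n+h_i$. Since $z>L^2$, only pairwise coprime $d_i$ occur. For fixed $(d_i)$ we must sift a non-negative sequence by the conditions $p\nmid\prod_{i=1}^k(n+h_i)$ for $p<z$. We use the fundamental lemma with level $N^\tau$, which has relative error $O_k(e^{-\tau/\eta})$.

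In \eqref{m1} and \eqref{m2} the sifting density is $v_p/p$, and
\[
\prod_{p<z}(1-v_p/p)=(1+o(1))\Sing(\mathcal H)V^k.
\]
In \eqref{m3} it is $(v_p-1)/(p-1)$, where $v_p$ now refers to $\mathcal H\cup\{h_0\}$, and the product is $(1+o(1))\Sing(\mathcal H\cup\{h_0\})V^k$. In the main terms we may drop the coprimality conditions, including the one in Proposition \ref{corr}, and replace $\varphi(d_i)$ by $d_i$. This costs $O(N^{-\eta/2})$, because all primes involved are at least $z$. Summing over $(d_i)$ gives the stated main terms.

The remainder terms involve moduli $r\le N^{4\sqrt\tau}$ composed of primes below $N^\tau$. Each occurs with total weight $O_\eta((k+1)^{\omega(r)})$. In \eqref{m1}, and in \eqref{m2} with $j\le1$, the remainders are bounded trivially, since $N^{5\sqrt\tau}\le Y$ and $DN^{5\sqrt\tau}\le y$. For $j=2$, Proposition \ref{corr} bounds their total contribution to the average by $N^{-\kappa/2+o(1)}$. In \eqref{m3} we remove the weight $(k+1)^{\omega(r)}$ by Cauchy--Schwarz, using the trivial bound $O(YL/\varphi(r))$ for a single remainder, and then use regularity. The shift of the interval by $h_0$ changes each remainder by only $O(L^3)$.
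\end{proof}

We shall sum these formulas with Gallagher's estimate \cite{Gal}. For fixed bounded intervals $I_1,\dots,I_k$,
\begin{equation}\label{gal}
\sum_{\substack{h_i/L\in I_i\\ h_i\text{ distinct}}}\Sing(\{h_1,\dots,h_k\})=\big(|I_1|\cdots|I_k|+o(1)\big)L^k.
\end{equation}
Gallagher treats a cube, and the proof for a box is the same. Indeed, the Euler product over $p\le p_0$ is periodic with mean $1$, and the rest of the product changes it by an amount whose mean absolute value tends to zero as $p_0\to\infty$.

\section{Maynard--Tao weights with prescribed prime density}\label{weights}

For a bounded interval $I\subseteq(0,\infty)$ put
\[
\pi_I(n):=\sum_{h/L\in I}1_\PP(n+h),\qquad \nu_I(n):=\sum_{h/L\in I}\nu(n+h).
\]

\begin{prop}\label{weight}
For every $\epsilon>0$ there is $E_0=E_0(\epsilon,\theta,\alpha)$ with the following property. Partition $(0,T]$ into finitely many intervals $I$ of positive length, and choose a number $E_I\ge0$ for each. For large $N$ there is a function $w\ge0$ such that
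\begin{equation}\label{w1}
|\E w-1|\le\epsilon,\qquad \E w^2\ll1
\end{equation}
uniformly for $x\in[N,2N]$, and such that for each $I$,
\begin{align}
|\E[w\pi_I]-E_I|&\le\epsilon,\label{w2}\\
\E[w1_{\pi_I>0}]&\ge\sigma/2-\epsilon\qquad\text{if }E_I\ge E_0.\label{w3}
\end{align}
If $\alpha<\theta$, then \eqref{w2} and \eqref{w3} hold for all $x\in[N,2N]$ outside a set, depending on $I$, of measure at most $\epsilon N$. If $\alpha=\theta$, they hold for all $x\in[N,2N]$, and in addition
\begin{equation}\label{w4}
\E[w\pi_I(\pi_I-1)]\le100E_I^2+\epsilon.
\end{equation}
\end{prop}

\begin{proof}
We may assume that $\epsilon$ is small, and it suffices to obtain errors $O(\epsilon)$. Choose $\tau$ as in Section \ref{sieve}, with $e^{-1/\sqrt\tau}\le\epsilon^4$, and put $E_0:=4^{1/\tau}\epsilon^{-4}$. Given the intervals and the $E_I$, we choose a large integer $J$, then a small $\eta$, and then a large $N$. We write $o^*(1)$ for a quantity that can be made arbitrarily small in this way.

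\emph{Construction.} Let $t_j:=2^{j-J}\tau/4$ for $0\le j\le J$. For $1\le j\le J$, let $\mathcal D_j$ be the set of square-free $d\in(N^{t_{j-1}},N^{t_j}]$ with $\rho(d)=1$. Put
\[
\xi_j(n):=\sum_{d\in\mathcal D_j}\prod_{p\mid d}\frac{1-p1_{p\mid n}}{p-1},\qquad G_j:=\sum_{d\in\mathcal D_j}\frac1{\varphi(d)}.
\]
The coefficient of $1_{l\mid n}$ in $\xi_j$ is $O(\eta^{-1}l/\varphi(l))$, so $\xi_j$ is a divisor sum of level $N^{t_j}$. The factor at $p$ has mean $0$ and mean square $1/(p-1)$. Hence
\begin{equation}\label{orth}
\langle \xi_j\rangle=0,\qquad\langle \xi_i\xi_j\rangle=G_j1_{i=j}.
\end{equation}
For $u\ge z^2$ we have $\sum_{n\le u}\rho(n)\asymp u/\log z$. So for $\eta\le t_0/2$, partial summation gives $G_j\asymp t_jLV$, with absolute constants.

Put $u_j:=\rho \xi_j/(JG_j)$. Then
\begin{equation}\label{value}
u_j(n)=1/J\quad\text{if $n$ has no prime factor below $N^\tau$.}
\end{equation}
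Let $a$ be the step function equal to $a_I:=(E_I/|I|)^{1/2}-1$ on $I$. A \emph{labelled set} is a set $\mathcal S$ of integers in $(0,TL]$ together with a map $j:\mathcal S\to\{1,\dots,J\}$. Write
\[
t(\mathcal S):=\sum_{h\in\mathcal S}t_{j(h)},\qquad u_{\mathcal S}(n):=\prod_{h\in\mathcal S}a(h/L)\,u_{j(h)}(n+h).
\]
We define
\[
b_j:=\frac{LV}{J^2G_j}\int_0^Ta^2,\qquad b:=\sum_{j=1}^Jb_j,\qquad
w(n):=e^{-b}\Big(\sum_{t(\mathcal S)\le\tau}u_{\mathcal S}(n)\Big)^2.
\]
The sets in this sum have at most $k_0:=\lceil\tau/t_1\rceil$ elements, and $k_0$ does not depend on $\eta$.

\emph{Moments.} Let $\mathcal F$ be a set of $f\in\{0,1,2\}$ integers $h$ with $h/L\in I$. Suppose that no $n+h$ with $h\in\mathcal F$ has a prime factor below $N^\tau$. Then \eqref{value} shows that $w(n)$ equals
\[
w_{\mathcal F}(n):=e^{-b}\Big(\sum_{\mathcal S\cap\mathcal F=\emptyset}c_f(t(\mathcal S))\,u_{\mathcal S}(n)\Big)^2,
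\qquad
c_f(t):=\sum_{\substack{\mathcal S'\subseteq\mathcal F\\ t+t(\mathcal S')\le\tau}}\Big(\frac{a_I}J\Big)^{|\mathcal S'|},
\]
where both sums run over labelled sets. We have $c_f(t)=0$ for $t>\tau$, and $|c_f(t)|\le(1+|a_I|)^f$ for all $t$. Since $2t_J=\tau/2$, we also have $c_f(t)=(1+a_I)^f$ for $t\le\tau/2$.

We now average $w_{\mathcal F}(n)\prod_{h\in\mathcal F}(\rho\chi^\pm R)(n+h)$, and sum over ordered choices of $\mathcal F$. Expand the square and apply \eqref{m2}. The divisor sums have total level at most $N^{2\tau+2\sqrt\tau}$, as required. By \eqref{orth}, a pair of labelled sets gives a main term only if the sets and their labels coincide. By \eqref{gal} and $LV\asymp1/\eta$, the error terms from all pairs add up to $O(\eta^{-O(1)}e^{-\tau/\eta})+o(1)$. Again by \eqref{gal}, the main terms add up to $(A^\pm|I|)^f\Sigma_f+o(1)$, where
\[
\Sigma_f:=e^{-b}\sum_{l\ge0}\frac1{l!}\sum_{j_1,\dots,j_l}b_{j_1}\cdots b_{j_l}\,c_f(t_{j_1}+\dots+t_{j_l})^2.
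\]

This is the expectation of $c_f(\sum_jt_jX_j)^2$ for independent Poisson variables $X_j$ with means $b_j$. We have $\sum_jt_jb_j\ll J^{-1}\int a^2$. By Markov's inequality, $\sum_jt_jX_j>\tau/2$ has probability $O((\tau J)^{-1}\int a^2)$, uniformly in $\eta$. Therefore
\[
\Sigma_f=(1+a_I)^{2f}+o^*(1)=(E_I/|I|)^f+o^*(1).
\]
As $w_{\mathcal F}\ge0$, we deduce from \eqref{sandwich} that
\begin{equation}\label{nus}
\begin{gathered}
\E^*w=1+o^*(1),\qquad A^-E_I+o^*(1)\le\E^*[w\nu_I]\le A^+E_I+o^*(1),\\
\sum_{\substack{h/L,\,h'/L\in I\\h\ne h'}}\E^*[w(n)\nu(n+h)\nu(n+h')]\le(A^+E_I)^2+o^*(1).
\end{gathered}
\end{equation}

The same computation with \eqref{m1} gives $\E w=1+o^*(1)$. With \eqref{m3} and $\log(n+h)=L+O(1)$, it gives $\E[w\pi_I]=E_I+o^*(1)$ for regular $x$. By Lemma \ref{bv}, this proves \eqref{w2}.

We have $|u_j|\ll_\eta\rho$ on $[N/2,5N]$, and hence
\[
w(n)^2\ll\Big(1+\sum_{0<h\le TL}\rho(n+h)\Big)^{4k_0}.
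\]
The right-hand side has bounded mean by \eqref{m1} and \eqref{gal}. This proves \eqref{w1}. Since $\sigma>7/24$, \eqref{A} gives $A^+\le7$. Thus \eqref{w4} follows from \eqref{nus} and $\E\le2\E^*$.

\emph{Occupation of a block.} Let $E_I\ge E_0$. We combine \eqref{nus} with \eqref{sandwich}, and use $\nu^2\le4^{1/\tau}\nu$ for the terms $h=h'$. This gives
\[
\E^*[w(\nu_I-AE_I)^2]\ll e^{-1/\sqrt\tau}E_I^2+4^{1/\tau}E_I+o^*(1)\ll\epsilon^4E_I^2
\]
for every $x\in[N,3N]$. If $\alpha=\theta$, it follows that
\begin{equation}\label{var}
\E[w(\nu_I-AE_I)^2]\le\epsilon^2E_I^2.
\end{equation}
If $\alpha<\theta$, we cover $(N,3N]$ by intervals of length $y$ to obtain
\[
\sum_{N<n\le3N}w(n)(\nu_I(n)-AE_I)^2\ll\epsilon^4E_I^2N.
\]
Then \eqref{var} holds for all $x\in[N,2N]$ outside a set of measure $O(\epsilon^2N)$.

Finally, $\pi_I\le\nu_I$ implies that
\[
\pi_I\le AE_I1_{\pi_I>0}+|\nu_I-AE_I|.
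\]
Multiply by $w$ and average. By \eqref{w1}, \eqref{w2}, \eqref{var} and Cauchy--Schwarz,
\[
E_I-\epsilon\le AE_I\,\E[w1_{\pi_I>0}]+O(\epsilon E_I).
\]
Together with \eqref{A}, this gives \eqref{w3}.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{almost} and \ref{pairs}}\label{proofs}

\begin{proof}[Proof of Theorem \ref{main}]
If $\theta>9/10$, then $(x,x+x^\theta]$ contains $\gg x^{\theta-9/10}$ disjoint intervals of the form $(x',x'+x'^{9/10}]$. So we may assume that $\theta\le9/10$. Take $\alpha=\theta$ and $N=x$, and recall that $k\sigma>2$.

After moving each $\beta_i$ by less than $\delta/4$ and translating, we may assume that $0<\beta_1<\dots<\beta_k$. Choose $\delta'<\delta/4$ so that the blocks $I_i:=(\beta_i,\beta_i+\delta']$ have disjoint closures, and let $T:=\beta_k+\delta'$. Apply Proposition \ref{weight} with $E_I=E_0$ on the blocks, and $E_I=0$ on the $k$ remaining intervals. Let $\pi_{\rm out}$ be the sum of $\pi_I$ over the remaining intervals.

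Let $\mathcal G$ be the set of $n$ for which $\pi_{\rm out}(n)=0$ and at least two of the $\pi_{I_i}(n)$ are positive. Then
\[
\sum_{i=1}^k1_{\pi_{I_i}>0}\le1+k1_{\mathcal G}+k\pi_{\rm out}.
\]
By \eqref{w1}--\eqref{w3},
\[
k\,\E[w1_{\mathcal G}]\ge k\sigma/2-1-O(\epsilon)\gg1
\]
once $\epsilon$ is small. By Cauchy--Schwarz and \eqref{w1}, $\E1_{\mathcal G}\gg1$.

For each $n\in\mathcal G$, the interval $(n,n+TL]$ contains two consecutive primes lying in different blocks. Their logarithms are $L+O(1)$, so their normalized gap satisfies \eqref{target}. A given pair arises from $O(L)$ values of $n$, and only $O(L)$ of the primes found exceed $x+x^\theta$. This leaves $\gg x^\theta/L$ primes, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{almost}]
Let $\alpha$ be the minimum of $1/2$ and the given exponent. Repeat the preceding proof with $k=4$, using Proposition \ref{weight} with this $\alpha$ and with $\theta=9/10$. Here $\sigma=43/80>1/2$. We find a suitable prime in $(x,x+N^\alpha]$ for all $x\in[N,2N]$ outside a set of measure at most $8\epsilon N$. Since $\epsilon$ is arbitrarily small, the theorem follows.
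\end{proof}

For Theorem \ref{pairs} we arrange the blocks in a binary tree. The counting step is a simple instance of the density arguments for trees of Furstenberg and Weiss \cite{FW}.

\begin{lemma}\label{tree}
Let $7/12<\theta\le 1$ and $r=1000$. Given $s_i,t_i>0$ for $1\le i\le r$, put $l_0:=0$ and $l_i:=2l_{i-1}+s_i+t_i$. Then $\LL_2(\bx,\theta)$ meets one of the squares
\[
\mathcal Q_i:=[s_i,s_i+l_{i-1}]\times[t_i,t_i+l_{i-1}].
\]
\end{lemma}

\begin{proof}
We may assume that $\theta\le9/10$. Let $\mathcal C_0:=\{0\}$ and
\[
\mathcal C_i:=\mathcal C_{i-1}\cup\{l_{i-1}+s_i\}\cup(\mathcal C_{i-1}+l_{i-1}+s_i+t_i)\subseteq[0,l_i].
\]
We view $\mathcal C_i$ as a binary tree whose root is $l_{i-1}+s_i$ and whose two subtrees are the copies of $\mathcal C_{i-1}$. Give a vertex of depth $d$ the mass $2^{-d}$. Then $\mathcal C_r$ has total mass $r+1$.

Call a set of vertices \emph{branching} if one of its members has further members in both of its subtrees. A set that is not branching has mass at most $2$, by induction on the height. Indeed, if it contains the root, it misses one subtree and has mass at most $1+2/2$. Otherwise it has mass at most $2/2+2/2$.

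Let $\delta>0$ be small, and attach the block $(v,v+\delta]$ to each $v\in\mathcal C_r$. Apply Proposition \ref{weight} with $\alpha=\theta$ and $N=x=x_m$, taking $E_I=1/200$ on the blocks and $E_I=0$ between them. Since $1_{\pi_I=1}\ge\pi_I-\pi_I(\pi_I-1)$, we see from \eqref{w2} and \eqref{w4} that every block satisfies
\[
\E[w1_{\pi_I=1}]\ge1/400-2\epsilon.
\]
So the set of vertices whose block holds exactly one prime has weighted mean mass at least $(r+1)/400-O(\epsilon)$, and $(r+1)/400>2$.

Let $\mathcal G$ be the set of $n$ for which this set of vertices is branching and $\pi_{\rm out}(n)=0$. The mass is at most $2+(r+1)(1_{\mathcal G}+\pi_{\rm out})$. For small $\epsilon$ we conclude, as before, that $\E1_{\mathcal G}\gg1$. In particular there is some $n\in\mathcal G$ with $x<n\le x+x^\theta-TL$.

Take a vertex at which the set branches. It is the root of a copy of some $\mathcal C_i$ with $i\ge1$. The prime in its block has its predecessor in a block of the left subtree, and its successor in a block of the right subtree. The two normalized gaps therefore lie within $2\delta$, in each coordinate, of a point of $\mathcal Q_i$. This holds for every small $\delta$ and all large $m$, so the lemma follows by compactness.
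\end{proof}

\begin{proof}[Proof of Theorem \ref{pairs}]
Suppose that $\LL_2(\bx,\theta)$ contains no square $[0,c]^2$. As it is closed, it then misses squares $[s,s+\epsilon]\times[t,t+\epsilon]$ with $s,t>0$ arbitrarily small and $\epsilon=\epsilon(s,t)>0$. Choose such triples $(s_i,t_i,\epsilon_i)$ in the order $i=r,r-1,\dots,1$, with $2^r(s_i+t_i)<\epsilon_j$ for all $j>i$. Then $l_{i-1}<\epsilon_i$ for every $i$, which contradicts Lemma \ref{tree}.

Suppose next that $\LL_2(\bx,\theta)$ misses arbitrarily large squares in $[0,\infty)^2$. We can then choose $(s_i,t_i)$ in the order $i=1,\dots,r$ so that it misses each $\mathcal Q_i$, because the side of $\mathcal Q_i$ depends only on the earlier choices. This again contradicts Lemma \ref{tree}.
\end{proof}

\end{document}
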